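\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\att}{att}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\IDes}{IDes}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}

\title{A Foata--Sch\"utzenberger refinement of the $q,t$-symmetry of Macdonald polynomials}
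\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the bijective form of the relation $\tH_\mu(\mathbf x;q,t)=\tH_{\mu^\ast}(\mathbf x;t,q)$ in two ways. For every shape, we construct a bijection on standard fillings that interchanges $\inv$ and $\maj$ and preserves the inverse descent set. When the columns are suitably ordered, it also preserves the last letter of the reading word. Like the recent bijections of Hawkes and Loehr, it uses the involution principle. For shapes with at most two rows or at most two columns, we give a second bijection with the same properties that involves no cancellation and runs in polynomial time.
\end{abstract}

\section{Introduction}

The transformed Macdonald polynomials $\tH_\mu(\mathbf x;q,t)$ are symmetric functions indexed by partitions. They satisfy
\begin{equation}\label{sym}
\tH_\mu(\mathbf x;q,t)=\tH_{\mu^\ast}(\mathbf x;t,q),
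\end{equation}
where $\mu^\ast$ is the conjugate of $\mu$. Haglund, Haiman, and Loehr \cite{HHL} proved that $\tH_\mu=\sum_\sigma q^{\inv(\sigma)}t^{\maj(\sigma)}\mathbf x^\sigma$, summed over the fillings of the Young diagram of $\mu$ by positive integers. We recall the statistics in a form, going back to \cite{HHL2}, that allows the columns to appear in any order.

\begin{definition}
A \emph{diagram} is a sequence $\gamma=(\gamma_1,\dots,\gamma_k)$ of positive integers, drawn as bottom-justified columns of these heights. The square in row $r$ and column $j$ is $(r,j)$. The Young diagram of $\mu$ has column heights $\mu^\ast_1,\mu^\ast_2,\dots$.

The \emph{reading order} takes the rows from top to bottom, each from left to right. A square \emph{attacks} the squares to its right in its own row, and the squares strictly to its left in the next row down. For $r\ge2$, set $\leg(r,j)=\gamma_j-r$ and
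\[
\arm(r,j)=\#\{i>j: r\le\gamma_i\le\gamma_j\}+\#\{i<j: r-1\le \gamma_i<\gamma_j\}.
\]
\end{definition}

\begin{definition}
A \emph{descent} of a filling $\sigma$ is a square whose entry exceeds the entry just below it. Let $\att(\sigma)$ count the pairs $(u,v)$ such that $u$ attacks $v$ and $\sigma(u)>\sigma(v)$. Summing over descents $u$, put
\[
\inv(\sigma)=\att(\sigma)-\sum_u\arm(u),\qquad \maj(\sigma)=\sum_u(\leg(u)+1),
\]
and let $\wt(\sigma)=q^{\inv(\sigma)}t^{\maj(\sigma)}$.

A filling of $n$ squares is \emph{standard} if its entries are $1,\dots,n$. Its \emph{inverse descent set} $\IDes(\sigma)$ consists of those $i$ for which $i+1$ is read before $i$. We write $\last(\sigma)$ for the last letter read, which is the bottom entry of the last column.
\end{definition}

Gillespie \cite{Gillespie} conjectured that \eqref{sym} is witnessed by a natural content-preserving bijection interchanging $\inv$ and $\maj$. She found bijections for hook shapes, and at $q=0$ for shapes with at most three rows and for standard fillings. The specialization at $q=1$ is treated in \cite{Gillespie,GKM}.

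Very recently Hawkes \cite{Hawkes} and Loehr \cite{Loehr} independently gave bijections for all shapes and contents, the latter building on an AI-generated preprint. Both translate the triangularity axioms for $\tH_\mu$ by repeated use of the involution principle of Garsia and Milne \cite{GM}. Loehr points out that his construction is not efficient, that it reveals no new property of $\tH_\mu$, and that it does not directly produce a map preserving $\IDes$.

For a single column much more is known. Foata's bijection \cite{Foata} sends $\maj$ to $\inv$ and keeps the last letter, and Foata and Sch\"utzenberger \cite{FS} showed that it also keeps the inverse descent set. Our first result extends this refined statement to every shape.

\begin{theorem}\label{main}
Let $(r,j)$ be a removable corner of a partition $\mu$. Let $\gamma$ be any ordering of the column lengths of $\mu$ that ends in $r$, and let $\gamma^\ast$ be any ordering of the row lengths of $\mu$ that ends in $j$. There is an explicit bijection $\varphi$ from the standard fillings of $\gamma$ to those of $\gamma^\ast$ such that
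\[
(\maj,\ \inv,\ \IDes,\ \last)(\varphi(\sigma))=(\inv,\ \maj,\ \IDes,\ \last)(\sigma).
\]
\end{theorem}

\begin{corollary}\label{young}
For every $\mu$, there is an explicit bijection from the fillings of the Young diagram of $\mu$ to those of $\mu^\ast$ that interchanges $\inv$ and $\maj$, preserves content, commutes with standardization, and preserves $\IDes$ on standard fillings. If $\mu$ is a rectangle, it also preserves the bottom right entry.
\end{corollary}

The preservation of $\IDes$ alone could be obtained from \cite{Hawkes} or \cite{Loehr} by a further round of the involution principle. We see no such derivation for the last letter. Our proof is independent of theirs and uses neither the triangularity axioms nor the symmetry of $\tH_\mu$ in $\mathbf x$. It removes one square at a time, but it still needs signed sets. Our second result dispenses with them for two-row and two-column shapes.

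\begin{theorem}\label{direct}
If $\mu$ has $n$ squares and at most two rows or at most two columns, then the bijections of Theorem \ref{main} and Corollary \ref{young} can be constructed without the involution principle, using $O(n^3)$ elementary moves. They and their inverses are computable in polynomial time.
\end{theorem}

To our knowledge, hooks were the only family of shapes for which a cancellation-free bijection was known that handles both statistics and all contents. We do not obtain a polynomial-time bijection for all shapes; see Question \ref{open}.

Section \ref{switch} describes the local moves used throughout. We prove Theorem \ref{main} in Section \ref{general} and Theorem \ref{direct} in Section \ref{tworows}. Section \ref{appl} extracts a recursion in which the symmetry is visible, and Section \ref{proofs} contains the proofs of three technical lemmas.

\section{Switching two columns}\label{switch}

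The moves in this section are essentially known. For columns of equal height they appear in work of Loehr and Niese \cite{LN}, and related moves are due to Assaf \cite{Assaf}. For unequal heights they are the column exchange rule of Kim, Lee, and Oh \cite{KLO}; see also \cite{DM}. We derive the versions we need from a single lemma.

\begin{definition}
A \emph{strip} is an array of real numbers with two columns of equal height. Its entries are distinct, except that the two entries of a row may coincide, in which case the row is \emph{doubled}. We define $\att$ and descents as for fillings. Let $d_r$ be the number of descents in row $r$, and let $\delta$ be the number of descents in the left column minus the number in the right.

Two adjacent rows are \emph{linked} if their four entries are distinct and, listed by size, come alternately from the two rows. A \emph{block} is a maximal run of linked rows, possibly a single row. To \emph{switch} a block is to interchange the two entries in each of its rows.
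\end{definition}

\begin{lemma}\label{strip}
Switching a block preserves every $d_r$. Moreover:
\begin{enumerate}
\item[(a)] If the bottom row is increasing, switching the bottom block increases $\att-\delta/2$ by $1$.
\item[(b)] There is an explicit involution $\kappa$ on strips that switches certain blocks, preserves $\att$, and negates $\delta$. It changes a row only if an entry of an adjacent row lies strictly between the two entries of that row.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{proofs}. To apply the lemma, attach to column $j$ of a diagram $\gamma$ the monomial
\[
y_j=t^{\gamma_j}q^{\#\{i:\gamma_i>\gamma_j\}+\#\{i<j:\gamma_i=\gamma_j\}} .
\]
When adjacent columns of different heights are interchanged, each keeps its monomial. Given an integer $s$, call an entry \emph{large} if it exceeds $s$.

\begin{proposition}\label{exchange}
Let $\gamma'$ be obtained from $\gamma$ by interchanging columns $j$ and $j+1$. The following maps on standard fillings affect only these two columns and preserve the set of entries in each row.
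\begin{enumerate}
\item[(a)] If $\gamma_j\ne\gamma_{j+1}$, there is a bijection from fillings of $\gamma$ to fillings of $\gamma'$ preserving $\wt$ and $\IDes$.
\item[(b)] Suppose $\gamma_j\ne\gamma_{j+1}$, and consider fillings in which exactly one of the two columns has a large bottom entry. Put $e=y_j$ if this is column $j$, and $e=qy_{j+1}$ otherwise, with the $y$'s taken in the diagram being filled. There is a bijection from such fillings of $\gamma$ to such fillings of $\gamma'$ preserving $e\cdot\wt$ and $\IDes\setminus\{s\}$.
\item[(c)] If $\gamma_j=\gamma_{j+1}$, there is an involution $\tau$ that interchanges the two bottom entries, preserves $\maj$, and increases $\inv$ by $1$ when those entries were increasing. It preserves the reading order of $i$ and $i+1$ unless these are the two bottom entries.
\end{enumerate}
\end{proposition}

\begin{proof}
Attacks between the two columns and the other columns depend only on the sets of entries in the rows. The arms in the other columns do not change.

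For (a), assume $h=\gamma_j>h'=\gamma_{j+1}$. Put
\[
a=\#\{i>j+1:h'<\gamma_i\le h\}+\#\{i<j:h'\le\gamma_i<h\}
\]
and $\lambda=t^{h-h'}q^{-1-a}$, so that $\lambda=y_j/y_{j+1}$. A descent at $u$ contributes the factor $t^{\leg(u)+1}q^{-\arm(u)}$ to the weight. In a row $2\le r\le h'$, call this factor $f_r$ for the short column. It is the same in $\gamma$ and $\gamma'$, and for the tall column it is $\lambda f_r$ in both. In row $h'+1$ the factor is $q\lambda$ in $\gamma$ and $\lambda$ in $\gamma'$. In higher rows the two diagrams agree.

Form a strip $S$ from rows $1,\dots,h'$ of the two columns, topped by a doubled copy of the tall column's entry in row $h'+1$. Put $f_{h'+1}=1$. In both $\gamma$ and $\gamma'$, the part of the weight that is affected by switching rows is
\begin{equation}\label{local}
q^{\att(S)}\,\lambda^{d}\prod_r f_r^{d_r},
\end{equation}
where $d$ counts the descents of $S$ on the side of the tall column. Indeed, in $\gamma$ the extra attack created by the doubled row supplies the $q$ in $q\lambda$, while in $\gamma'$ that attack is already present.

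Apply $\kappa$ and move the upper part of the tall column to the other side. This preserves \eqref{local}. No row consisting of two consecutive integers is switched, so $\IDes$ is preserved.

For (b), also add a doubled row with entry $s+\frac12$ at the bottom of $S$, and let $f_1$ be the monomial $y$ of the short column. This multiplies \eqref{local} by $e$. Apply $\kappa$ as before. The only pair of consecutive integers that can now be switched is $s,s+1$.

For (c), the arm of a square in the left column exceeds that of its right neighbor by $1$, and the legs agree. So $\maj$ and $\inv-(\att(S)-\delta/2)$ are unchanged by switching a block of the strip $S$ formed by the two columns. Let $\tau$ switch the bottom block, and use Lemma \ref{strip}(a). Any switched row above the bottom is linked to another, so its entries are not consecutive.
\end{proof}

\section{General shapes}\label{general}

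\subsection{Signed sets}

A \emph{signed set} is a finite set in which each element has a sign and a weight, the weight being a Laurent monomial in $q$ and $t$. Sums are disjoint unions and products are Cartesian products. A polynomial given by an explicit expression stands for the signed set of its terms.

We write $A\equiv B$ when we have constructed a weight-preserving bijection $A^+\sqcup B^-\to B^+\sqcup A^-$; these are the \emph{sijections} of \cite{FK}. If all signs are positive, this is simply a bijection $A\to B$. The relation is compatible with sums and products, and it is transitive by the involution principle \cite{GM}. Expanding a product and telescoping a sum are instances of it. For polynomials in a variable $u$ with signed sets as coefficients, $\equiv$ is meant coefficientwise.

\begin{lemma}\label{calculus}
\begin{enumerate}
\item[(a)] If $m\ne m'$ are monomials and $(m-m')A\equiv0$, then $A\equiv 0$.
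\item[(b)] If $Q(u)$ has degree at most $d$, and $Q(m)\equiv0$ for $m=0$ and for $d$ distinct monomials $m$, then $Q(u)\equiv0$.
\end{enumerate}
\end{lemma}

Part (a) is a simple case of the bijective division used in \cite{Loehr}. We prove the lemma in Section \ref{proofs}.

\subsection{An interpolating polynomial}

Fix a nonempty partition $\nu$ of $n-1$ with $k$ columns, an integer $0\le s\le n-1$, and a set $J$. For an ordering $\beta$ of the column lengths of $\nu$, let $E_\beta$ be the set of standard fillings $\sigma$ of $\beta$ with $\IDes(\sigma)\setminus\{s\}=J$, weighted by $\wt$. For such a filling, let $c_j=1$ if the bottom entry of column $j$ is large, and $c_j=0$ otherwise. Write $|c|=\sum c_j$.

\begin{definition}
Put $K(u)=\prod_{j=1}^k(u-qy_j)$ and $P_\beta(u)=\sum_{\sigma\in E_\beta}\wt(\sigma)\,p_\sigma(u)$, where
\begin{align*}
p_\sigma(u)&=q^{|c|}K(u)-(u-q^k)\sum_{j=1}^k\pi_j(u),\\
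\pi_j(u)&=c_j\,q^{-\#\{i>j:\,c_i=0\}}\,(q-1)y_j\prod_{i<j}(u-y_i)\prod_{i>j}(u-qy_i).
\end{align*}
\end{definition}

The degree of $P_\beta$ is at most $k$. Write $y=y_j$ and $y'=y_{j+1}$. After removing the common factor
\[
(q-1)\,q^{-\#\{i>j+1:\,c_i=0\}}\prod_{i<j}(u-y_i)\prod_{i>j+1}(u-qy_i),
\]
the sum $\pi_j+\pi_{j+1}$ becomes
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
(c_j,c_{j+1})&(0,0)&(1,0)&(0,1)&(1,1)\\\hline
&0&uy/q-yy'&uy'-yy'&u(y+y')-(1+q)yy'.
\end{array}
\end{equation}

\begin{proposition}\label{invariant}
Up to $\equiv$, neither $E_\beta$ nor $P_\beta(u)$ depends on the ordering $\beta$.
\end{proposition}

\begin{proof}
It suffices to interchange adjacent columns $j,j+1$ of different heights. For $E_\beta$ this is Proposition \ref{exchange}(a).

For $P_\beta$, group the fillings according to $c_j+c_{j+1}$ and the remaining $c_i$. Within a group, the term $q^{|c|}K$, the terms $\pi_i$ with $i\ne j,j+1$, and the common factor above are constant and symmetric in $y,y'$. The same is true of the last entry of \eqref{table}. The two middle entries both equal $ue/q-yy'$, with $e$ as in Proposition \ref{exchange}(b). Use that bijection on the terms coming from $ue/q$, and use Proposition \ref{exchange}(a) on all other terms.
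\end{proof}

We now write $E$ and $P$ without subscripts. Give the square $(r,j)$ the monomial $q^{j-1}t^{r-1}$, and define
\[
A(u)=\prod_x(u-x),\qquad C(u)=\prod_z(u-z).
\]
Here $x$ runs over the monomials of the addable squares of $\nu$, and $z$ runs over $qt$ times the monomials of the removable corners. In the Young diagram ordering, $y_j=q^{j-1}t^{\nu^\ast_j}$. Let $K_0(u)$ be the product of the factors $u-qy_j$ over those $j$ with $\nu_j^\ast=\nu_{j+1}^\ast$; for these $j$ we have $qy_j=y_{j+1}$. Comparing lists of factors gives
\begin{equation}\label{factors}
K=K_0\,C,\qquad (u-q^k)\prod_{j=1}^k(u-y_j)=K_0\,A .
\end{equation}

For a root $z$ of $C$, order the columns so that the last one has the height of the corresponding corner. Let $F_z$ be the subset of $E$ consisting of the fillings whose last letter is large.

For a root $x$ of $A$, let $\mu$ be $\nu$ with that square added. Let $\gamma$ be an ordering of the columns of $\mu$ whose last column has the height of that square. Let $G_x$ be the set of standard fillings of $\gamma$ with last letter $s+1$ which, after deleting that letter and decrementing the larger ones, have a reading word with $\IDes\setminus\{s\}=J$. Since $s+1$ is read last, the pair $(s,J)$ carries the same information as the last letter and the inverse descent set of such a filling.

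\begin{proposition}\label{values}
We have
\begin{enumerate}
\item[(a)] $P(0)\equiv K(0)\,E$;
\item[(b)] $P(m)\equiv0$ for each root $m$ of $K_0$;
\item[(c)] $P(z)\equiv-K_0(z)A(z)\,F_z$ for each root $z$ of $C$;
\item[(d)] $P(x)\equiv K(x)\,G_x$ for each root $x$ of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{invariant} we may choose the ordering $\beta$ separately for each part.

(a) We have $q^k\pi_j(0)=-K(0)\,c_j(q-1)q^{c_{j+1}+\dots+c_k}$. Thus $p_\sigma(0)$ telescopes to $K(0)$.

(b) Use the Young diagram ordering, with $m=qy_j=y_{j+1}$. Then $K(m)$ vanishes, and so does $\pi_i(m)$ for $i\ne j,j+1$. The last three entries of \eqref{table} become
\[
(1-q)y^2,\qquad -q(1-q)y^2,\qquad 0 .
\]
The involution $\tau$ matches the fillings with $(c_j,c_{j+1})=(0,1)$ to those with $(1,0)$. It multiplies the weight by $q$ and preserves $\IDes\setminus\{s\}$. So the remaining terms cancel.

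(c) In the ordering that defines $F_z$ we have $z=qy_k$. Only $\pi_k$ survives, and $\pi_k(z)=c_k\prod_{i\le k}(z-y_i)$. Now use \eqref{factors}.

(d) Let $h$ be the last part of $\gamma$. If $h=1$, then $x=q^k$. Deleting the last square gives a filling $\sigma$ of an ordering of $\nu$. No arms change, and the deleted square accounted for a factor $q^{|c|}$ of the weight. This agrees with $p_\sigma(q^k)=q^{|c|}K(q^k)$.

Suppose instead that $\gamma=(\gamma_1,\dots,\gamma_{k-1},h)$ with $h\ge2$. Delete the last square, lower the rest of its column by one row, and move that column to the front. This is the shift in the Knop--Sahi recursion, as used in \cite{HHL2}. We obtain a filling $\sigma$ of
\[
\beta=(h-1,\gamma_1,\dots,\gamma_{k-1}),
\]
for which $y_1=x$. The reading order and the attacks among the remaining squares are unchanged. So are the arms and legs of all squares that remain above the bottom row.

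The deleted square was attacked by the rest of its row, which contributed $q^{|c|-c_1}$. The square above it was a descent exactly when $c_1=1$, and then contributed
\[
t^{h-1}q^{-\#\{i<k:\gamma_i<h\}}=y_1q^{1-k}.
\]
So the original weight was $\wt(\sigma)\,q^{|c|}(y_1q^{-k})^{c_1}$.

On the other hand, $\pi_j(y_1)=0$ for $j>1$, and $\pi_1(y_1)=-c_1q^{|c|-k}K(y_1)$. Therefore
\[
p_\sigma(y_1)=K(y_1)\,q^{|c|}\bigl(1+c_1(y_1q^{-k}-1)\bigr)=K(y_1)\,q^{|c|}(y_1q^{-k})^{c_1}.\qedhere
\]
\end{proof}

\subsection{Constructing the bijection}

\begin{proof}[Proof of Theorem \ref{main}]
We induct on $n=|\mu|$, the case $n=1$ being trivial. Let $\nu$ be $\mu$ with the given corner removed, and let $x$ be the monomial of that corner. Fix $s$ and $J$.

Make the constructions above for $\nu$. Make them also for $\nu^\ast$ with $q$ and $t$ interchanged, and mark these with a star. Transposed squares receive the same monomial, so $A^\ast=A$ and $C^\ast=C$. We must show that $G_x\equiv G_x^\ast$.

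By induction, the theorem holds for every corner of $\nu$. Those bijections preserve $\IDes$ and the last letter, so they restrict to give $E\equiv E^\ast$ and $F_z\equiv F_z^\ast$ for all $z$. Consider
\[
Q(u)=K_0^\ast(u)P(u)-K_0(u)P^\ast(u).
\]
Its degree is at most $\deg K_0+\deg K_0^\ast+\deg C$.

The roots of $K$ are the monomials $q^jt^{\nu_j^\ast}$, and the roots of $K^\ast$ are the monomials $q^{\nu_i}t^i$. The two lists have exactly the roots of $C$ in common. Hence the roots of $K_0K_0^\ast C$ are distinct.

By Proposition \ref{values}(b), $Q\equiv0$ at the roots of $K_0$ and of $K_0^\ast$. By parts (a) and (c),
\[
Q(0)\equiv (K_0K_0^\ast C)(0)\,(E-E^\ast)\equiv0,\qquad
Q(z)\equiv-(K_0K_0^\ast A)(z)\,(F_z-F_z^\ast)\equiv0 .
\]
Lemma \ref{calculus}(b) now gives $Q(u)\equiv0$. Setting $u=x$ and using part (d), we obtain
\[
(K_0K_0^\ast C)(x)\,(G_x-G_x^\ast)\equiv0 .
\]
The monomial of an addable square is not a root of $K$ or $K^\ast$. So Lemma \ref{calculus}(a) removes the binomial factors one at a time, leaving $G_x\equiv G_x^\ast$. All elements of these two sets are positive, so this is a bijection. The union of these bijections over all $s$ and $J$ is $\varphi$.
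\end{proof}

\begin{proof}[Proof of Corollary \ref{young}]
On standard fillings, compose $\varphi$ with the reorderings of Proposition \ref{exchange}(a). For a rectangle no reordering is needed.

Standardization numbers equal entries in reading order and preserves $\inv$ and $\maj$. It identifies the fillings of content $\alpha$ with the standard fillings whose inverse descent set is contained in $\{\alpha_1,\alpha_1+\alpha_2,\dots\}$. Our bijection preserves this condition, so it extends to fillings of every content.
\end{proof}

\section{Two-row and two-column shapes}\label{tworows}

We now avoid cancellation by rotating the alphabet after each deletion. For words, this idea underlies Han's bijection between $\maj$ and $\inv$; see \cite{CFL}.

In this section fillings have distinct entries from an ordered alphabet. When the last letter $x$ of a standard filling of size $n$ is deleted, we put
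\[
X=\{1,\dots,x-1\},\qquad Y=\{x+1,\dots,n\}.
\]
We give the remaining letters the \emph{rotated order}, in which all of $Y$ precedes all of $X$ and each set keeps its internal order. We call a map \emph{tame} if any two consecutive integers that lie both in $X$ or both in $Y$ keep their order in the reading word. A statement in square brackets has value $1$ if true and $0$ if false.

For $m\ge0$ and $k\ge1$ with $m+k\geq 2$, define
\[
(m,k)^-=\begin{cases}(k-1,m)&\text{if }m\ge1,\\(0,k-1)&\text{if }m=0.\end{cases}
\]

\subsection{Two columns}

Regard $(m,k)$ as a diagram, omitting the first column if $m=0$.

\begin{proposition}\label{colstep}
Deleting the last letter of the reading word is a tame bijection $\sigma\mapsto\sigma'$ from the standard fillings of $(m,k)$ with last letter $x$ to the fillings of $(m,k)^-$ in the rotated order. With $\epsilon=[\last(\sigma')\in Y]$,
\[
\maj(\sigma)=\maj(\sigma')+|Y|-m\epsilon,\qquad \inv(\sigma)=\inv(\sigma')+[m\ge k]\,\epsilon .
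\]
\end{proposition}

\begin{proof}
Let $L_1,\dots,L_m$ and $R_1=x,R_2,\dots,R_k$ be the columns, read upward. If $m\geq1$, then $\sigma'$ has left column $R_2,\dots,R_k$ and right column $L_1,\dots,L_m$, so $\epsilon=[L_1>x]$.

Write $>'$ for the rotated order. Then $[a>b]=[a>'b]+[a\in Y]-[b\in Y]$. So for a column of height $h$ with bottom entry $b$, the major index in the usual order exceeds the one in the rotated order by the number of its letters in $Y$, minus $h[b\in Y]$. For the right column, this last term cancels against the contribution $(k-1)[R_2\in Y]$ of the descent onto $x$. This proves the first formula.

The quantity $\cyc(a,b,c)=[a>b]+[b>c]-[a>c]$ depends only on the cyclic order of $a,b,c$. From the definition of $\inv$,
\[
\inv(\sigma)=\begin{cases}[L_1>R_1]+\sum_{r=2}^k\cyc(L_r,R_r,L_{r-1})&\text{if }m\ge k,\\[2pt]
\sum_{r=1}^m\cyc(R_{r+1},L_r,R_r)&\text{if }m<k.\end{cases}
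\]
Compare this with the same expression for $\sigma'$, noting that $\cyc(R_2,L_1,x)=[R_2>'L_1]$. The second formula follows.
\end{proof}

\subsection{Moves on two rows}

We describe a two-row shape by a word in three kinds of column: a \emph{domino} $\sD$, a \emph{single} square $\sB$ in the bottom row, and a \emph{single} square $\sT$ in the top row. Reading order, attacks, and descents are defined as before, and $\maj$ is the number of descents. The arm of a domino is the number of $\sD$'s and $\sT$'s to its right plus the number of $\sB$'s to its left. This defines $\inv$, in agreement with our earlier definition when there is no $\sT$.

The \emph{marked word} $\omega$ of a filling is obtained by writing $\sV$ for each domino that contains a descent and $\sH$ for each other domino. Let $b(\omega)$ count the pairs consisting of a $\sV$ and either a $\sT$ to its right or a $\sB$ to its left. Then
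\begin{equation}\label{invsplit}
\inv=\att-b(\omega)-\#\{\text{pairs of a $\sV$ and a domino to its right}\}.
\end{equation}
The \emph{mirror image} $\omega^\dagger$ is obtained by reversing $\omega$ and interchanging $\sB$ with $\sT$. It is the rotation of the shape through $180^\circ$, and $b(\omega^\dagger)=b(\omega)$.

We use the following two moves. Both are bijections that preserve $\IDes$ and $\att-b(\omega)$.

\begin{itemize}
\item \textbf{Exchange.} Interchange an $\sH$ or $\sV$ with a different adjacent letter of $\omega$. This move preserves the set of entries in each row.

For two dominoes, apply $\kappa$. For a domino and a single, first complete the pair to a strip by doubling the domino's entry in the row that the single misses, and then apply $\kappa$. The value of $\att$ for the strip is the true value for the pair in the orders $\sB\sD$ and $\sD\sT$. In the orders $\sD\sB$ and $\sT\sD$ it exceeds the true value by the number of descents in the domino. This matches the change in $b(\omega)$.

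\item \textbf{Cycle.} Replace $\omega\sT$ by $\sB\omega$, or the reverse, keeping the reading word. Attacks and arms are unchanged, so this move also preserves $\inv$.
\end{itemize}

The involution $\tau$ of Proposition \ref{exchange}(c) is also available for two adjacent dominoes, with the same proof.

\begin{lemma}\label{mirror}
There is a bijection from fillings with marked word $\omega$ to fillings with marked word $\omega^\dagger$ that preserves $\att$ and $\IDes$. For $n$ squares it uses $O(n^2)$ moves.
\end{lemma}

We defer the proof to Section \ref{proofs}. The lemma allows us to rotate the alphabet.

\begin{lemma}\label{flip}
Let $\Delta$ be a word in $\sD,\sB,\sT$ whose dominoes are contiguous. There is a tame bijection $f\mapsto g$, the \emph{flip}, from the fillings of $\Delta$ by $X\cup Y$ in the usual order to the fillings of $\Delta^\dagger$ in the rotated order, such that:
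\begin{enumerate}
\item[(a)] $\inv$ and $\maj$ are preserved;
\item[(b)] the top row of $f$ and the bottom row of $g$ contain equally many letters of $Y$;
\item[(c)] a single of $f$ holds a letter of $Y$ if and only if its mirror image in $g$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
The squares of $f$ holding letters of $X$ form a two-row shape, with some marked word $\omega_X$. Rotate $\Delta$ through $180^\circ$. Fill the images of these squares by applying Lemma \ref{mirror} to $\omega_X$. Do the same for $Y$.

Within $X$ and within $Y$, the value of $\att$ is preserved. For a pair of squares with one letter from each set, both the reading order of the squares and the order of the letters have been reversed. So such a pair contributes to $\att$, or forms a descent, exactly when its image does. Thus $\att$ is preserved, and the marked word $\omega$ of $f$ becomes $\omega^\dagger$.

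Now use exchanges among the dominoes to restore the original left-to-right sequence of $\sH$'s and $\sV$'s. By \eqref{invsplit}, the result has the same $\inv$ as $f$. These exchanges preserve the row sets and do not touch the singles, which gives (b) and (c). Every step is tame and reversible.
\end{proof}

\subsection{The bijection}

Define
\[
\mathcal R(m,k)=\begin{cases}\sB^{m-k}\sD^k&\text{if }m\ge k,\\ \sB^{k-m-1}\sD^m\sB&\text{if }m<k.\end{cases}
\]
This is an admissible choice of $\gamma^\ast$ in Theorem \ref{main} for $\gamma=(m,k)$.

\begin{proposition}\label{rowstep}
There is a tame bijection $\rho\mapsto\rho'$ from the standard fillings of $\mathcal R(m,k)$ with last letter $x$ to the fillings of $\mathcal R((m,k)^-)$ in the rotated order. With $\epsilon=[\last(\rho')\in Y]$,
\[
\inv(\rho)=\inv(\rho')+|Y|-m\epsilon,\qquad \maj(\rho)=\maj(\rho')+[m\ge k]\,\epsilon .
\]
\end{proposition}

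\begin{proof}
\emph{Case 1: $m<k$.} Delete $x$, leaving a filling $f$ of $\sB^{k-m-1}\sD^m$. If its top row contains $p$ letters of $Y$, then
\[
\inv(\rho)=\inv(f)+|Y|-p .
\]
Flip $f$ to a filling $g$ of $\sD^m\sT^{k-m-1}$, which has $p$ letters of $Y$ in its bottom row. For $i=1,\dots,m-1$ in turn, apply $\tau$ to dominoes $i$ and $i+1$ whenever one of their bottom entries is in $X$ and the other is in $Y$. This sweep is tame, and it is undone by the same rule in the reverse order.

If the first bottom entry of $g$ is in $Y$, the sweep uses $\tau$ exactly $m-p$ times, each time raising $\inv$, and it leaves a letter of $Y$ in the last position. Otherwise it uses $\tau$ exactly $p$ times, each time lowering $\inv$, and it leaves a letter of $X$ in the last position. In either case $\inv$ changes by $m\epsilon-p$. When $m=0$ there is no sweep and $p=0$.

Finally, cycle the $\sT$'s to the front. This gives a filling $\rho'$ of $\sB^{k-m-1}\sD^m=\mathcal R((m,k)^-)$ with the stated statistics.

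\emph{Case 2: $m\ge k$.} Apply $\tau$ to successive pairs of dominoes, from right to left, until $x$ is at the bottom of the first domino. Call the result $\rho_1$. Suppose that $x$ passed $p$ letters of $Y$ and $p'$ letters of $X$. Then
\[
\inv(\rho)=\inv(\rho_1)+p-p' .
\]
Let $z$ be the entry above $x$, and put $\epsilon=[z\in Y]$. Deleting $x$ leaves a filling $f$ of $\sB^{m-k}\sT\sD^{k-1}$, in which the remaining dominoes have the same arms as before.

In $\rho_1$, the square of $x$ is attacked by the singles and by the tops of the other dominoes. These hold $|Y|-p-\epsilon$ letters of $Y$. It attacks the bottoms of the other dominoes, which hold $p'$ letters of $X$. The arm of its own domino is $m-1$. Hence
\[
\inv(\rho_1)=\inv(f)+(|Y|-p-\epsilon)+p'-(m-1)\epsilon .
\]
So $\inv(\rho)=\inv(f)+|Y|-m\epsilon$, and also $\maj(\rho)=\maj(f)+\epsilon$.

Flip $f$ to a filling of $\sD^{k-1}\sB\sT^{m-k}$, and cycle the $\sT$'s to the front. We obtain a filling $\rho'$ of $\sB^{m-k}\sD^{k-1}\sB=\mathcal R(k-1,m)$. By Lemma \ref{flip}(c), its last letter is in $Y$ exactly when $z$ is. All the steps are tame and reversible.
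\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
We define $\varphi$ from fillings of $(m,k)$ to fillings of $\mathcal R(m,k)$ by recursion on $n=m+k$, starting from the single square. Given $\sigma$ with last letter $x$, form $\sigma'$ by Proposition \ref{colstep}. Let $\varphi(\sigma)$ be the unique filling $\rho$ with last letter $x$ such that $\rho'=\varphi(\sigma')$ in Proposition \ref{rowstep}. Here we identify the rotated alphabet with $1,\dots,n-1$.

By induction $\sigma'$ and $\rho'$ have the same last letter, so the two values of $\epsilon$ agree. The two propositions then show that $\varphi$ interchanges $\inv$ and $\maj$.

By tameness and induction, $\IDes(\sigma)$ and $\IDes(\rho)$ agree outside $\{x-1,x\}$. They also agree on this set, because $x$ is read last in both fillings.

Each of the $n$ stages takes $O(n^2)$ moves. A further $O(n^2)$ exchanges of a domino with a single, which preserve $\inv$ by \eqref{invsplit}, put the columns of $\mathcal R(m,k)$ in any required order. If that order ends with a column of the same height, the last column need not be touched. This proves the theorem for two columns, and the inverse map handles two rows. Standardization extends the map to all contents as before.
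\end{proof}

\begin{example}
The table shows the stages for the filling of $(3,2)$ with reading word $35142$. The words $\sigma$ are computed from the top down, and their images from the bottom up.
\[
\begin{array}{c|c|c|c|c|c}
(m,k)&\sigma&\inv(\sigma)&\maj(\sigma)&\mathcal R(m,k)&\varphi(\sigma)\\\hline
(3,2)&35142&1&2&\sB\sD\sD&51342\\
(1,3)&1342&0&2&\sB\sD\sB&3142\\
(2,1)&312&0&1&\sB\sD&132\\
(0,2)&12&0&0&\sB\sB&12
\end{array}
\]
The image has top row $5,1$ and bottom row $3,4,2$, with $\inv=2$ and $\maj=1$. Both fillings have last letter $2$ and inverse descent set $\{2,4\}$.
\end{example}

\section{Application to a symmetric recursion}\label{appl}

Passing from signed sets to their generating functions in Proposition \ref{values} gives a recursion in which $q$ and $t$ play the same role.

\begin{corollary}\label{recursion}
For each addable square of $\nu$, with monomial $x$,
\[
G_x=E-\sum_{C(z)=0}\frac{x}{x-z}\cdot\frac{A(z)}{z\,C'(z)}\;F_z .
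\]
\end{corollary}

\begin{proof}
The rational function $P/K$ is bounded at infinity and equals $E$ at $u=0$. By Proposition \ref{values}, its only possible poles are simple poles at the roots $z$ of $C$, with residues $-A(z)F_z/C'(z)$. Expand it in partial fractions and set $u=x$.
\end{proof}

This recursion determines the joint distribution of $\inv$, $\maj$, $\IDes$, and $\last$, and hence determines $\tH_\mu$. Its coefficients resemble those in the fixed-point formulas of Carlsson, Gorsky, and Mellit \cite{CGM} for parabolic flag Hilbert schemes, and it may be possible to derive it from that theory. The signs in it are the reason that Section \ref{general} needs the involution principle.

In Section \ref{tworows} we escaped these signs because, after a rotation of the alphabet, a two-column filling needs to remember only one earlier threshold. With more columns it must remember several, and we have not found the corresponding two-statistic moves on the conjugate shape.

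\begin{question}\label{open}
Is there a cancellation-free, polynomial-time bijection satisfying Theorem \ref{main} for every shape?
\end{question}

\section{Technical proofs}\label{proofs}

\subsection{Proof of Lemma \ref{strip}: switching blocks}

Let $\varepsilon_r\in\{1,0,-1\}$ be the sign of the left entry of row $r$ minus the right entry. Row $r$ itself contributes $(\varepsilon_r+\varepsilon_r^2)/2$ to $\att$.

Consider an upper row with entries $v_1\le v_2$ and sign $\varepsilon'$, directly above a row with entries $w_1\le w_2$ and sign $\varepsilon$. If both $v$'s are smaller than both $w$'s, or both are larger, then the contribution of this pair of rows is independent of the signs and is $0$ for $\delta$. The other four cases are as follows. The second column records the one attack between the two rows.
\[
\begin{array}{l|c|c|c}
&\att&\delta&\text{descents}\\\hline
\text{(i) } w_1<v_1\le v_2<w_2&(1-\varepsilon)/2&-\varepsilon&1\\
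\text{(ii) } v_1<w_1\le w_2<v_2&(1-\varepsilon')/2&\varepsilon'&1\\
\text{(iii) } v_1<w_1<v_2<w_2&(1-\varepsilon')(1-\varepsilon)/4&(\varepsilon'-\varepsilon)/2&(1-\varepsilon\varepsilon')/2\\
\text{(iv) } w_1<v_1<w_2<v_2&1-(1+\varepsilon')(1+\varepsilon)/4&(\varepsilon'-\varepsilon)/2&(3+\varepsilon\varepsilon')/2
\end{array}
\]
The rows are linked exactly in cases (iii) and (iv). Switching a block negates all of its signs, and so preserves $\varepsilon\varepsilon'$ for linked rows. Hence it preserves every $d_r$.

For a block $I$, let $\eta_I$ be the sign of its top row, negated if that row is the lower row of a pair of type (i). Let $\theta_I$ be the sign of its bottom row, negated if that row is the upper row of a pair of type (ii). Adding up the table, the terms linear in the signs telescope within each block, and we get
\[
\att=N+\sum_I\frac{\eta_I+\theta_I}{4},\qquad \delta=\sum_I\frac{\eta_I-\theta_I}{2},
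\]
where $N$ is unchanged by switching any block. Therefore $\att-\delta/2=N+\sum_I\theta_I/2$. For the bottom block, $\theta_I$ is the sign of the bottom row. This proves (a).

For (b), let $\kappa$ switch exactly the blocks with $\eta_I=-\theta_I\ne0$. This condition survives the switch, so $\kappa$ is an involution. The switched blocks contribute $0$ to the sum for $\att$, and the other blocks contribute $0$ to $\delta$. So $\att$ is preserved and $\delta$ is negated.

In a block with several rows, each row is linked to a neighbor, so an entry of that neighbor lies between its two entries. A block with one row is switched only if exactly one of its two signs was negated. In that case the entries of an adjacent row lie between its own, by the description of types (i) and (ii). \qed

\subsection{Proof of Lemma \ref{calculus}: division and interpolation}

For (a), the hypothesis says that $mA\equiv m'A$. Let $A_w$ be the part of $A$ of weight $w$, with the weights forgotten. Restricting to one weight at a time gives
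\[
A_w\equiv A_{wm/m'}\equiv A_{w(m/m')^2}\equiv\cdots .
\]
The weights in this chain are distinct and $A$ is finite, so the chain reaches the empty set. Composing up to its first empty term gives $A_w\equiv0$.

For (b), write $Q(u)\equiv Q(0)+uQ_1(u)$. Then $Q_1$ has degree less than $d$, and $Q_1\equiv0$ at $d$ distinct monomials. We show by induction on $d$ that any such polynomial is $\equiv0$. The case $d=0$ is trivial.

Let $m$ be one of the monomials. The telescoping identity
\[
u^i-m^i=(u-m)(u^{i-1}+u^{i-2}m+\dots+m^{i-1})
\]
gives $Q_1(u)\equiv Q_1(m)+(u-m)Q_2(u)$, with $Q_2$ of degree less than $d-1$. At each of the other $d-1$ monomials $m'$ we have $(m'-m)Q_2(m')\equiv0$, so $Q_2(m')\equiv0$ by (a). By induction $Q_2\equiv0$. Hence $Q_1\equiv0$, and so $Q\equiv 0$. \qed

\subsection{Proof of Lemma \ref{mirror}: mirror images}

We induct on the number of singles in $\omega$.

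Suppose first that no $\sT$ lies to the left of a $\sB$. Then the same is true in $\omega^\dagger$. In either word, we can exchange the dominoes to the front, cycle the $\sT$'s into $\sB$'s, exchange the dominoes to the front again, and sort them. Both words are brought in this way to the same word $\sH^i\sV^j\sB^l$. Follow the moves for $\omega$, and then undo the moves for $\omega^\dagger$. This preserves $\IDes$ and $\att-b$. Since $b(\omega)=b(\omega^\dagger)$, it preserves $\att$.

Otherwise, take the leftmost $\sT$ for which the next single is a $\sB$. Exchange the dominoes between them to the left of this $\sT$, obtaining a word $\omega_1$ with a factor $\sT\sB$. The mirrored exchanges take $\omega^\dagger$ to $\omega_1^\dagger$. In both cases $\att$ changes by $b(\omega_1)-b(\omega)$.

The two squares of the factor $\sT\sB$ do not attack each other. Pushing them together into a domino changes neither the reading word nor any attack. So the fillings of $\omega_1$ are the disjoint union of the fillings of the two words $\omega_{\sH}$ and $\omega_{\sV}$ in which this factor is replaced by $\sH$ or by $\sV$. Since $(\sT\sB)^\dagger=\sT\sB$, the fillings of $\omega_1^\dagger$ are likewise the disjoint union of those of $\omega_{\sH}^\dagger$ and $\omega_{\sV}^\dagger$. Apply the induction hypothesis to whichever word occurs, separate the domino again, and undo the mirrored exchanges.

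There are at most $n/2$ reduction steps, each using $O(n)$ moves, and the final case uses $O(n^2)$ moves. \qed

\end{document}
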